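# Exact Non-Supersymmetric Attractors in $R^2$ Gravities and Their Extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the existence of asymptotically flat extremal black holes with attractor behavior in four-dimensional $R^2$ gravity, coupled to any number of gauge fields and moduli, when the vacuum has no tachyon and the charges are large. The solutions satisfy the full fourth-order equations from the horizon to infinity, and their asymptotic moduli are free. When both massive modes are present, polynomial corrections in the curvature, field strengths and scalar gradients may be added. Flat directions of the effective potential are allowed, and we show that they are fixed by a slow gradient flow in the throat. For symmetric moduli spaces the asymptotic moduli need not be close to the attractor point. We also find the near horizon exponents of the general $R^2$ theory exactly in the couplings, construct Gauss–Bonnet attractors at finite coupling, and exhibit an obstruction caused by a tachyon.

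## 1 Introduction

At the horizon of an extremal black hole the moduli take values set by the charges. This was discovered for BPS solutions [1], and was later understood to follow from extremality [2, 3]. In two-derivative gravity the attractor points are minima of an effective potential $V$.

With higher derivative terms, Sen's entropy function [4] determines the possible $AdS_2\times S^2$ throats. It does not say whether a throat belongs to an asymptotically flat black hole. Dabholkar, Sen and Trivedi [5] had to assume such an interpolating solution in their argument for the agreement of microscopic and macroscopic entropy. They also pointed out that flat directions of $V$, which are common for non-BPS charges [6], start to run once corrections are included.

Chandrasekhar, Parvizi, Tavanfar and Yavartanoo [7] studied the interpolation problem in general $R^2$ gravity. They built power series at the horizon, but did not establish convergence or the behavior at infinity. Later work gave numerical solutions of Gauss–Bonnet models [8, 9, 10], closed-form heterotic solutions to first order in $\alpha'$ [11], and series solutions of quadratic gravity without moduli [12]. The problem is a real one, since some throats are found not to extend to flat space [9, 13]. We know of no earlier existence theorem for these attractors.

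Here we prove one. It covers the $R^2$ theories without tachyons, with three independent coupling functions, and their extensions by terms such as $F^4$, $RFF$, $(\partial\phi)^4$ and $\mathrm{Riem}^3$. We also revise two conclusions of [7]. The free coefficient of the analytic series found there is generically a coordinate scale, so it cannot vary the asymptotic moduli. The non-analytic modes, which do vary them, need no extra condition on the Gauss–Bonnet coupling.

Our method treats a black hole as an orbit joining two manifolds of fixed points, and uses Fenichel's invariant manifold theorem [14]. Spohn used the same theory to handle the higher derivative term in the Lorentz–Dirac equation [15].

Section 2 sets up the two-derivative flows. Section 3 derives the corrected equations and their near horizon behavior. Section 4 contains the main theorem and its proof. Section 5 treats Gauss–Bonnet gravity, and section 6 concludes.

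## 2 Attractor Flows in the Two-Derivative Theory

We start from
$$
\mathcal L_0=R-2g_{ij}\,\partial\phi^i\!\cdot\!\partial\phi^j-f_{ab}F^a_{\mu\nu}F^{b\,\mu\nu}-\tfrac12\tilde f_{ab}\,\epsilon^{\mu\nu\rho\sigma}F^a_{\mu\nu}F^b_{\rho\sigma}. \tag{1}
$$
All couplings are smooth functions on an $n$-dimensional moduli space $\mathcal M$, and $g_{ij}$, $f_{ab}$ are positive. At fixed nonzero charges the gauge fields enter through [3]
$$
V=f^{ab}(Q_{ea}-\tilde f_{ac}Q^c_m)(Q_{eb}-\tilde f_{bd}Q_m^d)+f_{ab}Q_m^aQ_m^b>0 .
$$
As in [12], we write the metric as conformal to a product,
$$
ds^2=b^2\left(-e^{2A}dt^2+d\tau^2+d\Omega^2\right). \tag{2}
$$
The usual form $-a^2dt^2+a^{-2}dr^2+b^2d\Omega^2$ has $a=be^A$ and $dr=ab\,d\tau$. A prime will mean $d/d\tau$, taken covariantly on vectors of $\mathcal M$. Define
$$
y=1/b,\quad p=A',\quad q=b'/b,\quad v=\phi',\quad m=p+q,\quad h=p+2q .
$$
The field equations become
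$$
y'=(m-h)y,\qquad \phi'=v,\qquad m'=y^2V-hm,\qquad v'=\tfrac12y^2\nabla V-hv, \tag{3}
$$
with $h=(1+m^2+|v|^2-y^2V)^{1/2}$. They imply $h'=1-h^2$. We call this vector field $X_0$. It is regular at $y=0$, and two manifolds of its zeros concern us.

The first is flat space, $\mathcal I=\{y=m=v=0\}\simeq\mathcal M$. All its normal eigenvalues equal $-1$.

For the second, let $\mathcal F$ be a connected manifold of local minima of $V$, on which $V=V_0$. We assume throughout that it is *Morse–Bott*, meaning that the Hessian is positive in the normal directions. It may be a single point. The corresponding throats form
$$
\mathcal H=\{y=V_0^{-1/2},\ m=1,\ v=0,\ \phi\in\mathcal F\}.
$$
The eigenvalues there are $1$, $-2$, and the $2n$ numbers $\lambda$ for which $\lambda(\lambda+1)$ is an eigenvalue of $V_{ij}/2V_0$. So there are $\dim\mathcal F$ zero eigenvalues and $1+n-\dim\mathcal F$ positive ones.

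We shall use the following form of Fenichel's theorem [14]. Let $X_\eta$ be a $C^r$ family of vector fields. Let $S$ be a manifold of zeros of $X_0$, along which $DX_0$ has exactly $\dim S$ eigenvalues with zero real part. Then, in a neighborhood of any compact subset of $S$ and for small $|\eta|$:

* **F1.** $S$ deforms to a locally invariant manifold $S_\eta$, which contains every zero of $X_\eta$ in the neighborhood.
* **F2.** $S_\eta$ has a local unstable manifold, which contains every backward orbit that stays in the neighborhood. It is fibered over $S_\eta$ by discs, tangent at $\eta=0$ to the expanding directions. If the backward orbit of a base point stays in the neighborhood, the orbits through its fiber approach that orbit exponentially. At $\eta=0$ this convergence is $C^1$ in the initial point. The same holds in forward time for the stable manifold.
* **F3.** These manifolds and the projections to base points are at least $C^{r-2}$, jointly in the point and in $\eta$.

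We may take $r$ as large as needed, and we call such objects smooth.

It follows that the unstable manifold $\mathcal U$ of $\mathcal H$ has dimension $n+1$. Also, the orbits tending to $\mathcal I$ fill an open set, on which the limit of $\phi$ defines a smooth map $\pi_\infty$ to $\mathcal M$. A similar picture is described in [16].

An orbit from $\mathcal H$ to $\mathcal I$ will be called an *Einstein flow*. It is *non-degenerate* if $\pi_\infty|_{\mathcal U}$ has rank $n$ along it. By Sard's theorem, the asymptotic values of degenerate flows form a set of measure zero. Convexity gives more.

**Lemma.** *Let $\mathcal M$ be complete, simply connected and non-positively curved. Let $\ln V$ be geodesically convex, with a nonempty Morse–Bott set of minima $\mathcal F$. Then every $\phi_\infty\in\mathcal M$ is the asymptotic value of exactly one Einstein flow, and this flow is non-degenerate.*

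*Proof.* Since $h'=1-h^2$ and $h\to1$ as $\tau\to-\infty$, an Einstein flow has $h\equiv1$. Put $x=e^{-\tau}$, $U=\tau+\ln y$ and $\Xi=(U,\phi)\in\mathbb R\times\mathcal M$. With a dot for $d/dx$, equations (3) take the form [2]
$$
\ddot\Xi=\tfrac12\nabla(e^{2U}V),\qquad|\dot\Xi|^2=e^{2U}V. \tag{4}
$$
The orbit tends to $\mathcal I$ exactly when $\Xi$ is regular at $x=0$. We shift $\tau$ so that $U(0)=0$.

The function $e^{2U}V$ is convex and the curvature is non-positive. Hence $|\delta\Xi|^2$ is convex in $x$ for any solution of the linearized equation. A variation tangent to $\mathcal U$ is bounded as $x\to\infty$, by F2. If it vanishes at $x=0$, it therefore vanishes identically. This is non-degeneracy.

For the same reasons, the squared distance between two flows is convex and bounded in $x$, so it is non-increasing:
$$
d(\Xi_1(x),\Xi_2(x))\le d(\phi_{1\infty},\phi_{2\infty}). \tag{5}
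$$
This gives uniqueness.

The set of attained values $\phi_\infty$ is open by non-degeneracy. It contains $\mathcal F$, because of the Reissner–Nordström solutions. To see that it is closed, take a convergent sequence in it. By (5) the flows converge uniformly on $[0,\infty)$, and by (4) their derivatives are locally bounded, so the limit solves (4). By uniform convergence, the limit has $y\to V_0^{-1/2}$ and $\phi$ tending to a point of $\mathcal F$ as $\tau\to-\infty$. Since $m^2+|v|^2=y^2V$, $m$ is bounded. Then $m'+m=y^2V$ gives $m\to1$, and so $v\to0$. The limit is thus an Einstein flow. As $\mathcal M$ is connected, every value is attained. $\square$

The lemma applies to every supergravity whose scalar manifold is a symmetric space of non-compact type, whenever $V$ attains a minimum. There $V$ is the squared norm of the charge vector acted on by a coset representative. Along a geodesic it equals $\sum_jc_je^{\mu_jt}$ with $c_j\ge0$, as in the work of Kempf and Ness [17], so $\ln V$ is convex. The second derivative of such a sum vanishes only if the sum is constant. Thus $\mathcal F$ is the exponential of the kernel of the Hessian at any minimum, and it is Morse–Bott.

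## 3 Near Horizon Analysis

### 3.1 The one-dimensional action

Let $R^2_{GB}$ be the Gauss–Bonnet density and $C$ the Weyl tensor. We study
$$
S=\frac1{16\pi}\int d^4x\sqrt{-g}\,\Big[\mathcal L_0+\alpha\big(G(\phi)R^2_{GB}+P_0(\phi)R^2-P_2(\phi)C^2\big)+\Delta\mathcal L\Big]. \tag{6}
$$
The term $\tilde G(\phi)(c_1R^2+c_2\mathrm{Ric}^2+c_3\mathrm{Riem}^2)$ of [7] is the case
$$
\alpha\,(G,P_0,P_2)=\tilde G\,\Big(-\frac{c_2+2c_3}2,\ c_1+\frac{c_2+c_3}3,\ -\frac{c_2+4c_3}2\Big).
$$
The massive spin 0 and spin 2 modes have squared masses $1/(6\alpha P_0)$ and $1/(2\alpha P_2)$ [18].

The last term is a finite sum $\Delta\mathcal L=\sum_{j\ge1}\alpha^j\mathcal L_j$. Each $\mathcal L_j$ is a scalar polynomial in the Riemann tensor, $F^a$ and $\partial\phi$, with smooth moduli-dependent coefficients. It has $2j+2$ derivatives, counting $F$ as one. We take $\mathcal L_1$ at most linear in the curvature. When $\Delta\mathcal L\ne0$ we assume $P_0,P_2>0$, and work on compact sets with $\alpha$ small.

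We may insert (2) into the action [19], provided we keep the constraint that comes from the radial lapse. The component $g_{t\tau}$ gives no further equation, because it drops out under $t\to t+f(\tau)$.

The sectional curvatures of the planes $t\tau$, $t\theta$, $\tau\theta$ and $\theta\varphi$ are $y^2$ times $-(m'+pm)$, $-mq$, $-q'$ and $1-q^2$. Put
$$
w=1-p'-p^2,\qquad s=w-3(q'+pq+q^2),\qquad D=\frac d{d\tau}+p .
$$
Then $R=2y^2s$, $C^2=\frac43y^4w^2$ and $R^2_{GB}=-8y^4D[m(1-q^2)]$.

At fixed charges the electric fields appear algebraically, through a non-degenerate quadratic form plus a term of order $\alpha$. We eliminate them by the implicit function theorem. Writing $z=(y,p,q,\phi,v)$, we obtain
$$
L=e^A\Big\{b^2(s-|v|^2)-V-4\alpha G\,D[m(1-q^2)]+\alpha\ell\Big\},\qquad
\ell=2P_0s^2-\tfrac23P_2w^2+\Delta(s,w,z;\alpha).
$$
The function $\Delta$ comes from $\Delta\mathcal L$. Each derivative contributes a factor of $y$, so $\Delta$ is smooth at $y=0$ and even in $y$. At $\alpha=0$ it is affine in $(s,w)$.

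Now make the Legendre transformation $u=\partial\ell/\partial s$, $k=\partial\ell/\partial w$, $H(u,k,z;\alpha)=us+kw-\ell$. For $\Delta\mathcal L=0$,
$$
H=\frac{u^2}{8P_0}-\frac{3k^2}{8P_2}.
$$
If $P_0\equiv0$ we omit $u$ and its equation, and likewise $k$ if $P_2\equiv0$. Integration by parts gives the first-order Lagrangian
$$
L=e^A\big\{b^2(1+2pq+3q^2-|v|^2)-V+\alpha J\big\}, \tag{7}
$$
$$
J=u+k+p(u+k)'+3qu'-3q^2u+4G'm(1-q^2)-H .
$$
Varying $u$, $k$, $A$, $b$ and $\phi$, with subscripts for partial derivatives, we find
$$
s=H_u,\qquad w=H_k, \tag{8}
$$
$$
1-q^2-2q'-|v|^2-y^2V=\alpha y^2(DJ_p-J), \tag{9}
$$
$$
2(s-|v|^2)=\alpha y^2(DJ_q+yJ_y), \tag{10}
$$
$$
2v'+2hv-y^2\nabla V=\alpha y^2(DJ_v-J_\phi). \tag{11}
$$
The constraint says that the conserved energy $e^Ab^2E$ of (7) vanishes:
$$
E\equiv h^2-1-m^2-|v|^2+y^2V+\alpha y^2\big(pJ_p+qJ_q+v\!\cdot\!J_v+u'J_{u'}+k'J_{k'}-J\big)=0. \tag{12}
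$$
In particular, (8)–(11) imply $E'=-hE$.

### 3.2 Exact exponents

In this subsection $\Delta\mathcal L=0$, while $\alpha$ and the signs of the couplings are arbitrary. Each of $P_0,P_2$ is either identically zero or nonzero at the horizon.

For constant $b,\phi,u,k$ and $p>0$, equation (10) gives $s=0$. Hence $p=1$ and $u=k=0$. Equations (9) and (11) then reproduce the attractor equations of [7],
$$
b_H^2=V(\phi_H),\qquad\nabla W(\phi_H)=0,\qquad W=V+4\alpha G .
$$

To linearize, let $\Psi=(\ln b,\phi,u,k)$ and rewrite (7) as
$$
L=e^A\big[p\Phi'+\Phi+T-W-\alpha H-4\alpha G'mq^2\big],
$$
$$
\Phi=b^2+\alpha(u+k+4G),\qquad T=b^2(3q^2-|v|^2)+\alpha(3qu'-3q^2u+4qG').
$$
Here $T$ is a quadratic form in $\Psi'$. The last term of $L$ is at least cubic in $\Psi'$ and drops out. The linearized equations are $\delta\Phi''=\delta\Phi'=\delta\Phi$ and
$$
-(\delta p'+2\delta p)\,d\Phi=\mathrm{Hess}(W+\alpha H)\,\delta\Psi+2T(\delta\Psi''+\delta\Psi'). \tag{13}
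$$
The variable $\delta\Phi$ gives the exponent $1$. Perturbations with $\delta\Psi=0$ give the exponent $-2$.

The remaining exponents come from restricting (13) to $\ker d\Phi$. Write $\xi=\delta\phi$ and $G_\xi=\xi\cdot\nabla G$. On this kernel $\delta\ln b=-\alpha(u+k+4G_\xi)/2b_H^2$, and (13) becomes $\mathsf K(\delta\Psi''+\delta\Psi')=\mathsf M\,\delta\Psi$, with the quadratic forms
$$
\mathsf K=b_H^2|\xi|^2+\frac{\alpha^2}{4b_H^2}(u+k+4G_\xi)(3u-3k-4G_\xi),\qquad
\mathsf M=\tfrac12W_{ij}\xi^i\xi^j+\alpha H .
$$
A mode $e^{\lambda\tau}\sim(r-r_H)^\lambda$ requires $\det(\mathsf M-\Lambda\mathsf K)=0$, where $\Lambda=\lambda(\lambda+1)$. Completing the squares in $u$ and $k$ turns this into
$$
d_0d_2\,\det\!\left[\frac12W_{ij}-\Lambda b_H^2g_{ij}+\frac{4\alpha^2\Lambda}{b_H^2}\Big(\frac4{3d_2}-\frac1{3d_0}\Big)G_iG_j\right]=0, \tag{14}
$$
$$
d_0=1-\frac{6\alpha P_0\Lambda}{b_H^2},\qquad d_2=1-\frac{2\alpha P_2\Lambda}{b_H^2}.
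$$

Suppose that $\mathsf K$ is non-degenerate, which is automatic if $P_0P_2\neq0$. The velocity Hessian of $L$ is $2T$ bordered by $d\Phi$, so it is then invertible. The nonlinear equations therefore define a smooth vector field near the throat.

If no root of (14) has $\mathrm{Re}\,\lambda=0$, the unstable manifold theorem applies. Let $n_+$ be the number of roots with $\mathrm{Re}\,\lambda>0$. After removing translations of $\tau$, *the solutions approaching the throat depend on exactly $n_+$ parameters.*

Solutions analytic in $r-r_H$ are power series in $e^\tau$. If no root of (14) is a positive integer, the first coefficient lies in the one-dimensional eigenspace with exponent $1$, and it determines all later coefficients. A shift of $\tau$ rescales it. So there are at most two non-constant analytic solutions, one for each sign. The magnitude of the free coefficient $K$ in section 4 of [7] is this scale, and it has no effect on $\phi_\infty$. For one Gauss–Bonnet model this was seen in [9].

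## 4 Black Holes in $R^2$ Gravity and Its Extensions

### 4.1 The main result

By an *extremal black hole* we mean a smooth solution for all $\tau\in\mathbb R$ such that:

1. As $\tau\to-\infty$, the variables $z$ and the curvature in the static frame converge exponentially to those of an $AdS_2\times S^2$ solution. Thus $a^2$ has a double zero at $r_H$, and $\phi-\phi_H=O((r-r_H)^\lambda)$ for some $\lambda>0$.
2. As $\tau\to+\infty$, $b\to\infty$ and $\phi=\phi_\infty+O(1/b)$. Both $-g_{tt}$ and $1/g_{bb}$ equal $1-2M/b+O(b^{-2})$.

Sen showed that the $AdS_2\times S^2$ solutions are the critical points of the entropy function, and that the critical value is the Wald entropy [4]. At $\alpha=0$ this function is $\pi(v_2-v_1+v_1V/v_2)$, where $v_1,v_2$ are the squared radii. Its critical point $v_1=v_2=V$ in the radii is non-degenerate. For small $\alpha$ we can therefore eliminate them. This leaves $\pi W_\alpha(\phi)$, with
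$$
W_\alpha=V+4\alpha\hat G+O(\alpha^2),\qquad \hat G=G-\tfrac18V^2\mathcal L_1\big|_{v_1=v_2=V}. \tag{15}
$$
When $\Delta\mathcal L=0$, $W_\alpha=V+4\alpha G$ exactly.

We make two assumptions.

**(A)** Either $P_0,P_2>0$, or else $\Delta\mathcal L=0$ and each of $P_0,P_2$ is positive or identically zero.

**(B)** $\hat G|_{\mathcal F}$ has a Morse–Bott manifold of local minima $\mathcal C$. It is a single orbit of a Lie group $\Gamma$ of symmetries of the theory that fix the charges.

The group may be trivial. If $V$ has an isolated non-degenerate minimum, then (B) holds automatically, as does the condition on gradient descent below.

**Theorem.** *Under (A) and (B), $W_\alpha$ has a critical point $\phi_\alpha$, smooth in $\alpha$ and lying in $\mathcal C$ at $\alpha=0$, with the following property. Take a non-degenerate Einstein flow with asymptotic value $\bar\phi$. Suppose that gradient descent of $\hat G$ on $\mathcal F$, started at the horizon value of this flow, converges to a point of $\mathcal C$. Then there are $\alpha_0>0$ and a neighborhood $\mathcal N$ of $\bar\phi$ such that, for all $0<\alpha<\alpha_0$ and all $\phi_\infty\in\mathcal N$, the theory (6) has an exact extremal black hole with asymptotic moduli $\phi_\infty$. Its horizon moduli equal $\phi_\alpha$ up to the action of $\Gamma$, and its entropy is $\pi W_\alpha(\phi_\alpha)$.*

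Covering a compact set by finitely many such neighborhoods gives a global statement.

**Corollary.** *Suppose also that the hypotheses of the Lemma hold, and that gradient descent from every point of $\mathcal F$ converges to a point of $\mathcal C$. Then $\mathcal N$ can be replaced by any compact subset of $\mathcal M$.*

Multiplying the charges by $N$ is equivalent to dividing $\alpha$ by $N^2$. So these are also statements about a fixed theory at large charge. The proof occupies sections 4.2–4.5.

### 4.2 Removing the massive modes

Set $\alpha=\eta^2$, $\varepsilon=\eta y$, $\tilde u=\varepsilon u'$ and $\tilde k=\varepsilon k'$. The only terms of $J_p,J_q,J_v$ that contain $u'$ or $k'$ are $(u+k)'$ in $J_p$ and $3u'$ in $J_q$. Equations (8)–(11) are therefore a linear system for
$$
p',\quad q',\quad v',\quad\varepsilon^2u'',\quad\varepsilon^2k'',
$$
with coefficients smooth in $(z,u,k,\tilde u,\tilde k,\eta)$, including at $y=0$. At $\eta=0$ the system consists of (8), the last equation of (3), and
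$$
\varepsilon^2u''=\tfrac23(s-|v|^2),\qquad\varepsilon^2k''=\tfrac23(w_0-w), \tag{16}
$$
$$
w_0=\tfrac32(1+q^2+2pq-y^2V)-\tfrac12|v|^2 .
$$

This system has a unique solution in every case allowed by (A). If $P_0>0$, then (8) gives $s$ and (16) gives $\varepsilon^2u''$. If $P_0\equiv0$, then (16) gives $s=|v|^2$. The same alternative fixes $w$, and $(s,w)$ determine $(p',q')$. Unique solvability persists for small $\eta$ on compact sets.

Introduce a fast time $\sigma$ by $d\tau=\varepsilon\,d\sigma$. We obtain the smooth system
$$
\frac{dz}{d\sigma}=\eta y\,\mathsf F(z,u,k,\tilde u,\tilde k,\eta),\qquad
\frac{du}{d\sigma}=\tilde u,\qquad\frac{d\tilde u}{d\sigma}=\varepsilon^2u''-\varepsilon q\tilde u, \tag{17}
$$
with similar equations for $k$. Here $\mathsf F$ is the solved value of $z'$.

At $\eta=0$, $z$ is frozen, and $H$ is quadratic in $(u,k)$ with $H_{uu}=1/4P_0$, $H_{kk}=-3/4P_2$ and $H_{uk}=0$. The zeros of (17) thus form a graph over $z$, with normal eigenvalues
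$$
\pm(6P_0)^{-1/2},\qquad\pm(2P_2)^{-1/2}.
$$
These are real and nonzero by (A).

Apply F1 over the compact set formed by the closure of the given Einstein flow and the closure of the descent curve in $\mathcal H$. We get an invariant graph on which $u,k,\tilde u,\tilde k$ are smooth functions of $(z,\eta)$. On it, $z'=\mathsf F$ is a smooth vector field. Each of its orbits with $\eta y\neq0$ solves (8)–(11) exactly. If $P_0\equiv P_2\equiv0$, we have this vector field directly.

Along these orbits $u',u'',k',k''$ are smooth functions of $(z,\eta)$, by the chain rule. Every correction term in (9)–(12) is therefore $\eta^2y^2$ times a smooth function. The surface $E=0$ is invariant because $E'=-hE$. Near our compact set $h$ is close to $1$, so we can solve $E=0$ for $h$. What remains is a vector field in the variables $(y,\phi,m,v)$,
$$
X_\eta=X_0+\eta^2y^2X_1(\,\cdot\,,\eta), \tag{18}
$$
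with $X_1$ smooth. Its orbits with $y>0$ and $\eta\ne0$ solve all the field equations of (6).

### 4.3 The asymptotic region

Because of the factor $y^2$ in (18), $\mathcal I$ consists of zeros of $X_\eta$ for every $\eta$. By F2 and F3, nearby orbits converge to it exponentially, and $\pi_\infty$ is smooth jointly in the initial point and $\eta$.

On such an orbit $h-1$ and $q-1$ are integrable, so $e^\tau y$ has a positive limit. The equations $m'=-hm+O(y^2)$ and $v'=-hv+O(y^2)$ give $m,v=O(y)$, and hence $h=1+O(y^2)$. Then $(m/y)'=O(y)$, so $m=My+O(y^2)$ for a constant $M$.

Finally $(\ln a)'=m$ and $1/g_{bb}=q^2=(h-m)^2$. After rescaling $t$, this proves condition 2.

### 4.4 The throat

By F1, $\mathcal H$ deforms to a locally invariant manifold $\mathcal H_\eta$. Write it as a graph $\iota_0+\eta\iota_1+\eta^2\iota_2+\dots$ over $\mathcal H\simeq\mathcal F$, with the displacement lying in the range of $DX_0$. Let $\eta Z_1+\eta^2Z_2+\dots$ be the induced vector field. At first order, invariance says $DX_0\,\iota_1=Z_1$. The two sides lie in complementary subspaces, so both vanish. At second order it says
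$$
DX_0\,\iota_2+V_0^{-1}X_1=Z_2. \tag{19}
$$

For $\mathbf e$ tangent to $\mathcal F$, the covector $\mathbf e\cdot(\delta\phi+\delta v)$ annihilates the range of $DX_0$, as one sees from (3). The $\phi$ component of $X_1$ is zero. By (11), its $v$ component on $\mathcal H$ at $\eta=0$ is
$$
\tfrac12(J_v-J_\phi)=2\nabla G+\tfrac12(\ell_v-\ell_\phi).
$$
Here $\ell_v=0$, because $\partial\mathcal L_1/\partial(\partial_\mu\phi^i)$ is an invariant vector on $AdS_2\times S^2$. Along $\mathcal F$ we also have $\ell=\frac12V_0^2\mathcal L_1$. Applying the covector to (19) and using (15), we find that the flow on $\mathcal H_\eta$ is
$$
\phi'=\alpha\,Y_\eta(\phi),\qquad Y_0=\frac2{V_0}\nabla\big(\hat G|_{\mathcal F}\big), \tag{20}
$$
with $Y_\eta$ smooth in $\eta$. Towards the horizon, the flat directions thus descend $\hat G$. They do so over a range of $\ln(r-r_H)$ of order $V_0/\alpha$, which is why no finite order in $\alpha$ sees them settle.

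We now construct $\phi_\alpha$. Take a slice of $\mathcal M$ transverse to $\mathcal C$ and of complementary dimension. Choose coordinates $(x_\perp,x_\parallel)$ on it such that $\mathcal F$ meets it at $x_\perp=0$. The equation $\partial_\perp W_\alpha=0$ has a smooth solution $x_\perp=O(\alpha)$. On this solution
$$
W_\alpha=V_0+4\alpha\hat G(0,x_\parallel)+O(\alpha^2).
$$
Divide the gradient of this function by $\alpha$. By (B), the implicit function theorem gives a critical point $\phi_\alpha$ on the slice. It is critical on $\mathcal M$ because $W_\alpha$ is $\Gamma$-invariant.

The images of $\phi_\alpha$ under $\Gamma$ give exact throats. Near the endpoint of the descent curve they include a family of dimension $\dim\mathcal C$, smooth in $\alpha$. By F1, these throats lie on the graph of section 4.2 and on $\mathcal H_\eta$. So they are zeros of $Y_\eta$.

Apply Fenichel's theorem once more, to $-Y_\eta$ with $S=\mathcal C$. All normal eigenvalues are negative. The manifold $\mathcal C_\eta$ contains the zeros just found and has the same dimension, so locally it consists of them. Every nearby orbit of (20) therefore converges exponentially to one of these throats as $\tau\to-\infty$.

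The descent curve enters this attracting neighborhood after a finite interval of the variable $\alpha\tau$. By continuous dependence, so does every orbit of $-Y_\eta$ that starts near the horizon value of the Einstein flow, for all small $\eta$. These orbits stay close to the descent curve throughout.

### 4.5 Joining the two regions

Choose a point $\bar z$ on the Einstein flow, in the local unstable manifold of $\mathcal H$. Let $\mathcal U_\eta$ be the unstable manifold of $\mathcal H_\eta$.

The orbit of $\bar z$ reaches the attracting neighborhood of $\mathcal I$ in finite time. Hence $\pi_\infty|_{\mathcal U_\eta}$ is defined near $\bar z$, and it is smooth jointly with $\eta$. At $\eta=0$ it has rank $n$. By the implicit function theorem, for every $(\phi_\infty,\eta)$ near $(\bar\phi,0)$ there is a point of $\mathcal U_\eta$ near $\bar z$ at which $\pi_\infty=\phi_\infty$.

The forward orbit of this point satisfies condition 2, by section 4.3. Its base point on $\mathcal H_\eta$ is close to the horizon value of the Einstein flow. By F2 and section 4.4, its backward orbit converges exponentially to a throat with moduli in $\Gamma\phi_\alpha$. The curvature is a smooth function of $z$ on the graph, so it converges too. This is condition 1.

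The whole orbit stays in the region where (18) was constructed, and $y'=-qy$ keeps $y$ positive. The entropy is that of the throat, $\pi W_\alpha(\phi_\alpha)$. This proves the theorem. $\square$

### 4.6 The sign of the couplings

In effective field theory at order $\alpha$, assumption (A) is no restriction. Adding a term quadratic in the Einstein equations is a field redefinition at that order. It can make $P_0$ and $P_2$ positive, and it leaves $\hat G$ unchanged.

For the exact equations the sign does matter. Oscillating tails in curvature-corrected black holes were observed in [20], and we now show in an example that they cannot be avoided.

Take one modulus, $G=P_2=\Delta\mathcal L=0$, and constant $6\alpha P_0=-1/\mu^2<0$. Let $V$ have a non-degenerate minimum $V(\phi_H)=1$. Extremal Reissner–Nordström is then an exact solution, and the trace equation is
$$
(\Box+\mu^2)R=2\mu^2(\partial\phi)^2 .
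$$
Try to deform this solution, with $\phi=\phi_H+c\,\xi+\dots$ and $R=cR_1+c^2R_2+\dots$, where $c=\phi_\infty-\phi_H$. Let $\rho=r-1$. We require only that $R_j$ and $\rho\,\partial_\rho R_j$ be bounded at the horizon, and that $R_j$ and $\partial_\rho R_j$ be $o(1/\rho)$ at infinity.

The scalar equation gives $\xi=(\rho/(1+\rho))^\lambda$ with $\lambda>0$ [3]. Homogeneous solutions of the trace equation oscillate with amplitude $1/\rho$, so $R_1=0$. At the next order,
$$
\partial_\rho(\rho^2\partial_\rho R_2)+\mu^2(1+\rho)^2R_2=2\mu^2\rho^2(\partial_\rho\xi)^2. \tag{21}
$$
One homogeneous solution is $\rho^{-1}\mathsf W_{i\mu,\nu}(-2i\mu\rho)$, where $\mathsf W$ is Whittaker's function and $\nu^2=\frac14-\mu^2$. Multiply (21) by it and integrate. The boundary terms vanish, so we need
$$
I(\mu)\equiv\int_0^\infty\frac{\rho^{2\lambda-1}}{(1+\rho)^{2\lambda+2}}\,\mathsf W_{i\mu,\nu}(-2i\mu\rho)\,d\rho=0 .
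$$
Rotating the contour to $\arg\rho=\pi/4$ shows that $I$ is analytic near the positive $\mu$ axis. For small $\mu$ we use
$$
\mathsf W_{i\mu,\nu}(\omega)=\frac{e^{-\omega/2}\omega^{i\mu}}{\Gamma(\frac12+\nu-i\mu)}\int_0^\infty e^{-t}\,t^{\nu-i\mu-\frac12}\Big(1+\frac t\omega\Big)^{\nu+i\mu-\frac12}dt .
$$
For imaginary $\omega$ we have $|1+t/\omega|\ge1$. So $\mathsf W_{i\mu,\nu}(-2i\mu\rho)$ is uniformly bounded, and it tends pointwise to $1$ as $\mu\to0$. By dominated convergence $I$ has a positive limit, and its zeros are therefore isolated.

*For all $\mu>0$ outside a discrete set, the deformation that would change $\phi_\infty$ is obstructed at second order.*

## 5 Gauss–Bonnet Gravity

In this section $P_0=P_2=\Delta\mathcal L=0$.

### 5.1 The attractor condition

Equation (14) reduces to
$$
\det\left[\frac{W_{ij}}{2V}-\lambda(\lambda+1)\Big(g_{ij}-\frac{4\alpha^2G_iG_j}{V^2}\Big)\right]=0. \tag{22}
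$$
Non-integer exponents thus occur without the condition $\nabla G=0$ imposed in [7]. The corresponding modes perturb $b$ and $\phi$ together, keeping $b^2+4\alpha G$ fixed.

Let the critical point of $W$ be non-degenerate. If $2|\alpha\nabla G|<V$, the matrix in round brackets is positive, and $n_+$ is the number of positive eigenvalues of $W_{ij}$. An $n$-parameter family then approaches the throat if and only if $W$ has a minimum. For one modulus with $2|\alpha\nabla G|>V$ the condition is reversed, and the local family exists at a maximum of $W$.

As a check, take $V=q_m^2e^{2\gamma\phi}+q_e^2e^{-2\gamma\phi}$ and $G=e^{2\gamma\phi}$. Then (22) reads
$$
2\gamma^2(q_m^2+4\alpha)(q_m^2+2\alpha)=\lambda(\lambda+1)\big[(q_m^2+2\alpha)^2-4\alpha^2\gamma^2\big].
$$
For integer $\lambda\geq2$ these are exactly the curves $\Upsilon_\lambda=0$ on which the horizon series has poles, in eq. (26) of the second paper of [9].

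### 5.2 Finite coupling

Suppose that $\nabla V=\nabla G=0$ and $V_{ij}>0$ at $\phi_H$. Extremal Reissner–Nordström is then a solution for every $\alpha$. Let $\mathcal A$ be the open interval of $\alpha$ on which $W_{ij}>0$.

In (9)–(11), the $\alpha$-dependent coefficients of $p',q',v'$ are proportional to $\nabla G$, and so is the correction in (12). The equations therefore take the form $X_0+\alpha y^2X_1$ near the closure of this orbit, with no smallness assumption. Section 4.3 applies at infinity. By (22), the throat is hyperbolic with $n_+=n$ for $\alpha\in\mathcal A$.

Around this solution the scalar perturbations decouple:
$$
\xi_i''+\xi_i'=y^2\Big(\tfrac12V_{ij}+2\alpha\,G_{ij}\,D[m(1-q^2)]\Big)\xi^j .
$$
The derivative of $\pi_\infty|_{\mathcal U}$ sends a solution that decays at $\tau=-\infty$ to its limit at $\tau=+\infty$. The coefficients are affine in $\alpha$ and converge exponentially at both ends, so this linear map is analytic in $\alpha\in\mathcal A$. At $\alpha=0$ it is invertible, because $|\xi|^2$ is convex in $x$, as in the Lemma. It is therefore invertible except at isolated values of $\alpha$.

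By the inverse function theorem, *for all $\alpha\in\mathcal A$ outside a discrete set, every $\phi_\infty$ near $\phi_H$ is the asymptotic value of an exact extremal black hole with horizon moduli $\phi_H$.*

### 5.3 An example with flat directions

Consider the D0–D6 system in the $STU$ model, with moduli $\zeta_1,\zeta_2,\zeta_3$ in the upper half plane. With a modular invariant Gauss–Bonnet coupling built from the Dedekind function $\eta_D$, we have
$$
V=\frac{Q_6^2\prod|\zeta_i|^2+2Q_0Q_6\prod\mathrm{Re}\,\zeta_i+Q_0^2}{\prod\mathrm{Im}\,\zeta_i},\qquad
G=-\sum_i\ln\big(\mathrm{Im}\,\zeta_i\,|\eta_D(\zeta_i)|^4\big).
$$
The Lemma applies. The set $\mathcal F$ is the plane $\zeta_i=ie^{t_i}$, $\sum t_i=\ln|Q_0/Q_6|$, so two moduli are not attracted in the two-derivative theory.

On $\mathcal F$ we have $G=\sum_ig(t_i)$, where
$$
g(t)=-t+\frac\pi3e^t+4\sum_{j,l\ge1}\frac1j\,e^{-2\pi jl\,e^t}.
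$$
For $t\ge0$ every term is convex, and the second is strictly convex. Modular invariance makes $g$ even, so $g''>0$ everywhere and $g\to\infty$ at both ends. Hence $G|_{\mathcal F}$ has a single critical point, a non-degenerate minimum at $t_1=t_2=t_3$, and every descent curve converges to it.

By the Corollary, for small $\alpha>0$ all six real moduli are attracted, from any given compact set, to one point $\zeta_i=i|Q_0/Q_6|^{1/3}+O(\alpha)$. The same holds if positive couplings $P_0,P_2$ are added.

## 6 Conclusion

We have shown that, for large charges, the minima of the entropy function considered above are the horizons of exact asymptotically flat black holes with free asymptotic moduli. This holds in the $R^2$ theories without tachyons and in their polynomial extensions. Within that class it supplies the interpolating solutions sought in [7] and assumed in [5], and it determines how the flat directions are fixed. Equation (14) gives the local structure of the general $R^2$ theory at any coupling.

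The results have limits. The threshold $\alpha_0$ is not explicit, and it depends on the compact set of asymptotic moduli. As in [3, 7], the fields need not be differentiable across the horizon. We have not treated Lagrangians containing derivatives of the curvature or of the field strengths, or second derivatives of the scalars. For tachyonic signs we have only the local analysis and the obstruction of section 4.6. Uniqueness and dynamical stability of the corrected black holes remain open.
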